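\documentclass[11pt,a4paper,reqno]{amsart}

\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\eps}{\varepsilon}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\DeclareMathOperator{\Var}{Var}

\title[A short proof of cutoff for the SIS model with self-infection]{A short proof of cutoff for the logistic SIS epidemic model with self-infection}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
He, Luczak and Ross proved that the logistic SIS epidemic with self-infection exhibits cutoff, at an explicit multiple of the logarithm of the population size and with a window of constant order. We give a short, self-contained proof of their theorem. A fractional linear change of variable makes the limiting differential equation linear, and in this variable a Taylor expansion controls the mean and variance of the chain, for all times and all starting states. The lower bound on the mixing time then follows from the Cauchy--Schwarz inequality, and the upper bound from one drift computation for a pair of coupled chains.
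\end{abstract}

\maketitle

\section{Introduction}

The logistic SIS model with self-infection, or $\eps$-SIS model, describes a disease that confers no immunity and that can be caught either within a population or from an outside source; see, for example, Van Mieghem and Cator~\cite{VMC}. In a population of size $N$, the number of infected individuals is a continuous-time Markov chain $X_N=(X_N(t))_{t\ge0}$ on $\{0,1,\ldots,N\}$, which jumps
\begin{align*}
 &x\mapsto x+1 \quad\text{at rate}\quad \lambda x(1-x/N)+\eps(N-x),\\
 &x\mapsto x-1 \quad\text{at rate}\quad \mu x.
\end{align*}
The contact rate $\lambda$, the recovery rate $\mu$ and the self-infection rate $\eps$ are fixed positive numbers, so the chain is irreducible. Write $P_N^t$ for its transition function and $\pi_N$ for its stationary distribution. We study, as $N\to\infty$, the non-increasing function
\[
 \rho_N(t):=\max_{0\le x\le N}\lVert P_N^t(x,\cdot)-\pi_N\rVert_{\rm TV}.
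\]

\begin{definition}\label{def:cutoff}
We say that $(X_N)_{N\ge1}$ has a cutoff at $t_N$ with window size $\omega_N$ if $\omega_N=o(t_N)$ and
\[
 \lim_{s\to\infty}\liminf_{N\to\infty}\rho_N(t_N-s\omega_N)=1,\qquad
 \lim_{s\to\infty}\limsup_{N\to\infty}\rho_N(t_N+s\omega_N)=0.
\]
\end{definition}

Our aim is a simple proof of the main theorem of He, Luczak and Ross~\cite[Theorem~1.2]{HLR}, which is the first assertion below.

\begin{theorem}\label{thm:cutoff}
Let $J:=\sqrt{(\lambda-\mu-\eps)^2+4\lambda\eps}$ and $t_N:=\frac1{2J}\log N$. Then $(X_N)_{N\ge1}$ has a cutoff at $t_N$ with window size $1$. More precisely, there is a constant $C=C(\lambda,\mu,\eps)$ such that, for every $s\in\mathbb R$,
\begin{equation}\label{eq:main}
 \frac{1}{1+Ce^{2Js}}\le\liminf_{N\to\infty}\rho_N(t_N+s)
 \le\limsup_{N\to\infty}\rho_N(t_N+s)\le Ce^{-Js}.
\end{equation}
\end{theorem}

We make two comments on \eqref{eq:main}. First, the errors on both sides of the cutoff decay exponentially in $|s|$, whereas those obtained in~\cite{HLR} are of order $|s|^{-1/2}$. Second, the order of the window is optimal. Indeed, fix $s$ with $Ce^{-Js}<1$. Then $\rho_N$ stays bounded away from both $0$ and $1$ on $[t_N+s,t_N+s+1]$ as $N\to\infty$, which rules out a window $\omega_N\to0$ about any centre.

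\medskip
\noindent{\bf Related literature.}
Ding, Lubetzky and Peres~\cite{DLP} characterised cutoff for birth-and-death chains, but their criterion gives neither the cutoff time nor a constant window here. The proof in~\cite{HLR} follows a scheme of Barbour, Brightwell and Luczak~\cite{BBL22}, of which Levin, Luczak and Peres~\cite{LLP} give an earlier instance. An exponential martingale inequality keeps the path of the chain near the solution of a differential equation. Two copies are then coupled in three phases, and the lower bound uses a second concentration inequality, for a chain reflected near the fixed point.

Barbour, Brightwell and Luczak~\cite{BBL25} have since proved cutoff with constant window, relative to a quasi-equilibrium distribution, for a large class of density dependent chains in any dimension. They also argue through concentration of paths and a locally contracting coupling. Their setting is much more general than ours, and their error bound before the cutoff time is doubly exponential, hence stronger than the one in \eqref{eq:main}.

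The ingredients of the present proof have well-known sources. The change of variable is the classical one for solving a Riccati equation, and it is implicit in the explicit solution given in~\cite[Proposition~2.1]{HLR}. Using an increasing eigenfunction both to control a monotone coupling and as a distinguishing statistic is the method of Wilson~\cite{Wilson}; Nam and Nestoridi~\cite{NN} give a version of his lower bound for approximate eigenfunctions. The coupling is the usual one for birth-and-death chains, and is the one used in~\cite{HLR}. Applying a concave function to the distance between coupled processes is a device of Chen and Wang~\cite{CW} and Eberle~\cite{Eberle}, among others; here it replaces the hitting time estimate of~\cite[Proposition~4.1]{BBL22}. Our contribution is to combine these ideas so that every estimate holds on the whole state space. This removes the need for concentration of paths, good sets, exit times and reflected chains.

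\medskip
\noindent{\bf Proof and paper overview.}
In Section~\ref{sec:det} we write down a function $\varphi$ that linearises the deterministic model. In Section~\ref{sec:conc} we estimate the mean and variance of $\varphi(X_N(t)/N)$. The estimate of the mean puts two coupled copies of $X_N$ within expected distance of order $e^{-Js}\sqrt N$ at time $t_N+s$. In Section~\ref{sec:upper} we show that they meet within one further unit of time, except with probability of order $e^{-Js}$. In Section~\ref{sec:lower} we use $\varphi$ to distinguish the chain started at $N$ from the stationary chain.

We use only the following textbook facts; see~\cite[Chapters~4 and~20]{LP}. A finite continuous-time Markov chain $Y$ with generator $\mathcal L$ satisfies the forward equation $\frac{d}{dt}\E f(Y(t))=\E\,\mathcal Lf(Y(t))$ for every function $f$. If $Y$ is irreducible, then the law of $Y(t)$ converges to the stationary distribution. Finally, the total variation distance between two laws is the minimum of $\Prob(U\ne U')$ over all their couplings $(U,U')$.

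Throughout, $C$ is a positive constant that may change from line to line. Both $C$ and the constants implied by $O(\cdot)$ depend only on $\lambda$, $\mu$ and $\eps$.

\section{Linearising the deterministic model}\label{sec:det}

The infected proportion $Y_N(t):=X_N(t)/N$ takes values in $\{0,1/N,\ldots,1\}$, and jumps from $y$ to $y\pm1/N$ at rate $Nq_\pm(y)$, where
\[
 q_+(y):=(\lambda y+\eps)(1-y),\qquad q_-(y):=\mu y.
\]
The deterministic model is the equation $dy/dt=F(y)$, with
\[
 F(y):=q_+(y)-q_-(y)=-\lambda y^2+(\lambda-\mu-\eps)y+\eps .
\]
This concave quadratic has discriminant $J^2$, and $F(0)=\eps>0>-\mu=F(1)$. Hence
\[
 F(y)=-\lambda(y-x^\star)(y-x_1^\star),\qquad x_1^\star<0<x^\star<1,\qquad \lambda(x^\star-x_1^\star)=J.
\]
Define
\[
 \varphi(y):=\frac{y-x^\star}{y-x_1^\star},\qquad\text{so that}\qquad
 \varphi'(y)=\frac{J}{\lambda(y-x_1^\star)^2}.
\]
Because $x_1^\star<0$, the function $\varphi$ is smooth on $[0,1]$, and $\varphi'\ge\varphi'(1)>0$ there. Also $\varphi(1)>0$. Multiplying the expressions for $F$ and $\varphi'$ gives the key identity
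\begin{equation}\label{eq:eigen}
 F\varphi'=-J\varphi .
\end{equation}
Thus $\varphi(y(t))=e^{-Jt}\varphi(y(0))$ for every solution of the deterministic model in $[0,1]$.

\section{Concentration in the linearising variable}\label{sec:conc}

We now show that the chain obeys the same rule, up to a bias of order $1/N$ and fluctuations of order $1/\sqrt N$. A subscript $y$ indicates that $Y_N(0)=y$.

\begin{lemma}\label{lem:moments}
Uniformly in $N\ge1$, $t\ge0$ and $y\in\{0,1/N,\ldots,1\}$,
\[
 \E_y\,\varphi(Y_N(t))=e^{-Jt}\varphi(y)+O(1/N),\qquad
 \Var_y\varphi(Y_N(t))=O(1/N).
\]
\end{lemma}

\begin{proof}
Let $f=\varphi^k$ with $k\in\{1,2\}$, so that $Ff'=-kJf$ by \eqref{eq:eigen}. The functions $q_\pm$ and $f''$ are bounded on $[0,1]$. By Taylor's theorem, the generator $\mathcal L$ of $Y_N$ therefore satisfies
\begin{align*}
 \mathcal Lf(y)&=\sum_{\pm}Nq_\pm(y)\bigl(f(y\pm1/N)-f(y)\bigr)\\
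 &=F(y)f'(y)+O(1/N)=-kJf(y)+O(1/N),
\end{align*}
where jumps out of $[0,1]$ have rate zero and are omitted from the sum. By the forward equation, $m_k(t):=\E_y[\varphi(Y_N(t))^k]$ satisfies $|m_k'+kJm_k|\le C/N$. Multiplying by $e^{kJt}$ and integrating, we obtain
\[
 \bigl|m_k(t)-e^{-kJt}\varphi(y)^k\bigr|\le\frac CN\int_0^te^{-kJ(t-r)}\,dr\le\frac{C}{JN}.
\]
The case $k=1$ is the first claim. In the variance $m_2(t)-m_1(t)^2$ the main terms cancel, and what remains is $O(1/N)$ because $\varphi$ is bounded.
\end{proof}

\section{Proof of the upper bound}\label{sec:upper}

In this section we deduce the following bound from the first half of Lemma~\ref{lem:moments}.

\begin{lemma}\label{lem:upper}
For all $N\ge1$ and $t\ge0$,
\[
 \rho_N(t+1)\le C\bigl(\sqrt N e^{-Jt}+N^{-1/2}\bigr).
\]
\end{lemma}

\begin{proof}
Let $W$ and $Z$ be copies of $Y_N$, started from any two states $W(0)\le Z(0)$, which run independently until they meet and agree from then on. Before meeting they almost surely never jump at the same time, so they cannot cross. Hence
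\[
 D(t):=\sqrt N\,\bigl(Z(t)-W(t)\bigr)
\]
is non-negative, and it is absorbed at $0$. Since $\varphi'\ge\varphi'(1)>0$, Lemma~\ref{lem:moments} gives
\begin{equation}\label{eq:distance}
 \E D(t)\le\frac{\sqrt N}{\varphi'(1)}\,\E\bigl[\varphi(Z(t))-\varphi(W(t))\bigr]
 \le C\bigl(\sqrt Ne^{-Jt}+N^{-1/2}\bigr).
\end{equation}

To turn this into a bound on the probability of not having met, we compute the drift of $V:=1-e^{-D}$. We regard $D$ and $V$ as functions of the state $(w,z)$ of the pair, and write $\mathcal A$ for the generator of the pair. Put $\theta:=N^{-1/2}$ and $\kappa:=\min\{\mu,\eps\}$. When $w<z$, the value of $D$ rises by $\theta$ at rate $N\alpha$ and falls by $\theta$ at rate $N\beta$, where
\[
 \alpha:=q_+(z)+q_-(w),\qquad \beta:=q_+(w)+q_-(z)\ge\eps(1-w)+\mu w\ge\kappa .
\]
As $F'\le\lambda$ on $[0,1]$, we also have $\alpha-\beta=F(z)-F(w)\le\lambda\theta D$. Using $0\le1-e^{-\theta}\le\theta$ and $e^\theta+e^{-\theta}-2\ge\theta^2$, and then $1-D\le e^{-D}\le1$, we find
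\begin{align*}
 \mathcal AV&=Ne^{-D}\bigl[(\alpha-\beta)(1-e^{-\theta})-\beta(e^\theta+e^{-\theta}-2)\bigr]\\
 &\le e^{-D}(\lambda D-\kappa)\le(\lambda+\kappa)D-\kappa .
\end{align*}
When $w=z$, both $\mathcal AV$ and $D$ vanish. So, in every state with $w\le z$,
\begin{equation}\label{eq:drift}
 \kappa\mathbf 1_{\{D>0\}}\le(\lambda+\kappa)D-\mathcal AV .
\end{equation}
Take expectations in \eqref{eq:drift} at time $r$, and integrate over $r\in[t,t+1]$ using the forward equation. Since $\Prob(D(r)>0)$ is non-increasing in $r$, this gives
\[
 \kappa\,\Prob(D(t+1)>0)\le(\lambda+\kappa)\int_t^{t+1}\E D(r)\,dr+\E V(t)-\E V(t+1).
\]
By \eqref{eq:distance} and $0\le V\le D$, the right-hand side is at most $C(\sqrt Ne^{-Jt}+N^{-1/2})$. The starting states were arbitrary, so
\[
 \lVert P_N^{t+1}(x,\cdot)-P_N^{t+1}(x',\cdot)\rVert_{\rm TV}\le C\bigl(\sqrt Ne^{-Jt}+N^{-1/2}\bigr)
\]
for all $x,x'\in\{0,\ldots,N\}$. The lemma follows from the triangle inequality, because $\pi_N=\sum_{x'}\pi_N(x')P_N^{t+1}(x',\cdot)$.
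\end{proof}

\section{Proof of the lower bound}\label{sec:lower}

For the lower bound we start with everyone infected, and use a second moment form of the method of distinguishing statistics; compare~\cite[Section~7.3]{LP}.

\begin{lemma}\label{lem:lower}
For every $s\in\mathbb R$,
\[
 \liminf_{N\to\infty}\rho_N(t_N+s)\ge\frac1{1+Ce^{2Js}} .
\]
\end{lemma}

\begin{proof}
Take $N$ so large that $t:=t_N+s\ge0$. Let $U$ have the law of $Y_N(t)$ given $Y_N(0)=1$, and let $U'$ have the stationary law of $Y_N$. Couple them optimally, so that $\Prob(U\ne U')\le\rho_N(t)$, and set $\Delta:=\sqrt N\,(\varphi(U)-\varphi(U'))$.

Letting time tend to infinity in Lemma~\ref{lem:moments}, with $N$ fixed, shows that the mean and variance of $\varphi(U')$ are both $O(1/N)$. Applying the same lemma to $U$, and noting that $\sqrt Ne^{-Jt}=e^{-Js}$, we get
\[
 \E\Delta=\varphi(1)e^{-Js}+O(N^{-1/2}),\qquad
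 \Var\Delta\le2N\bigl(\Var\varphi(U)+\Var\varphi(U')\bigr)\le C.
\]
Since $\Delta=0$ when $U=U'$, the Cauchy--Schwarz inequality yields
\[
 (\E\Delta)^2\le\Prob(U\ne U')\,\E[\Delta^2]\le\rho_N(t)\bigl((\E\Delta)^2+C\bigr).
\]
Therefore
\[
 \liminf_{N\to\infty}\rho_N(t_N+s)\ge\frac{\varphi(1)^2e^{-2Js}}{\varphi(1)^2e^{-2Js}+C},
\]
which has the required form because $\varphi(1)>0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:cutoff}]
Lemma~\ref{lem:lower} is the first inequality in \eqref{eq:main}. For large $N$, Lemma~\ref{lem:upper} with $t=t_N+s-1$ gives $\rho_N(t_N+s)\le C(e^{-Js}+N^{-1/2})$, and hence the last inequality. The left-hand side of \eqref{eq:main} tends to $1$ as $s\to-\infty$, and the right-hand side tends to $0$ as $s\to\infty$. Since $t_N\to\infty$, Definition~\ref{def:cutoff} holds with $\omega_N=1$.
\end{proof}

\end{document}
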